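\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Seq}{\operatorname{Seq}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill\rule{2mm}{2mm}\par\medskip}

\begin{document}

\begin{center}\LARGE\bf
Separation of variables\\ for $A_{n-1}$ Macdonald polynomials\\
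and the existence of a product kernel
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\bf Abstract\end{center}
For the $n$-particle trigonometric Ruijsenaars model with coupling $g>0$ we
consider all operators which send each Macdonald polynomial to a non-zero
multiple of the product of the ${}_n\phi_{n-1}$ separated polynomials.
For $n=3$ Kuznetsov and Sklyanin found such an operator whose kernel is a
product of $q$-shifted factorials, and they asked for a normalization giving a
similar kernel for $n>3$. We prove that a kernel which is a finite sum of
products exists, for some normalization, if and only if $n=3$ or $g$ is an
integer. For all $n$ and $g$ we give a separating operator whose kernel is an
$\frac12(n-2)(n-3)$-fold integral of a product, and which is their operator
when $n=3$. For $n=4$ and non-integer $g$ the one auxiliary integration is
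therefore unavoidable.

\section{Introduction}

A separation of variables (SoV) for a quantum integrable system is an operator
which turns every joint eigenfunction of the Hamiltonians into a product of
functions of one variable, see \cite{Skl}. For the $n$-particle trigonometric
Ruijsenaars model \cite{Ru} with coupling $g$, the eigenfunctions are the
Macdonald polynomials $p_\la$ with $t=q^g$, and the operators in question are
\begin{equation}\label{Mc}
 M_c:\ p_\la(x_1,\dots,x_n)\mapsto
 c_\la\,x_0^{|\la|}\prod_{j=1}^{n-1}s_\la(y_j),\qquad c_\la\ne0 .
\end{equation}
Here $s_\la$ is a Laurent polynomial expressed through a ${}_n\phi_{n-1}$
series. Every choice of the numbers $c_\la$ defines an operator, so the issue
is what its kernel looks like.

Kuznetsov and Sklyanin \cite{KS} settled the case $n=3$. By their main theorem,
for suitable $c_\la$ the operator $M_c$ is an Askey--Wilson integral. Its kernel
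is a product of $q$-shifted factorials, and their proof rests on the first-order
$q$-difference equations which such a product satisfies. They conjectured the
form of $s_\la$ for all $n$, and posed the problem of choosing $c_\la$ so that
the kernel has an explicit expression generalizing theirs
\cite[Conjecture~1 and Section~6]{KS}, see also \cite{KS2}.

The classical $n$-particle system was separated in \cite{KNS}, with an explicit
generating function for $n\le3$ only. For the classical four-particle
Calogero--Moser system Mangazeev \cite{Man} obtained a multi-valued generating
function. Kuznetsov, Mangazeev and Sklyanin \cite{KMS} separated the Jack
polynomials for all $n$ by a chain of integral operators derived from a Baxter
$Q$-operator. A $Q$-operator for Macdonald polynomials was announced in
\cite{KS3}, and Baxter operators for Ruijsenaars models are studied in
\cite{GLO,BDKK,RR}. A chain gives the kernel as a multiple integral, for one
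normalization. It does not tell whether some other choice of $c_\la$ would make
the integrations unnecessary.

The present paper answers this question. Theorem~\ref{th:M} extends the main
theorem of \cite{KS} to all $n$, with the conjectured separated polynomials. It
is a $q$-analog of the construction of \cite{KMS}. Our main result is
Theorem~\ref{th:main}: some $M_c$ has a kernel which is a finite sum of products
if and only if $n=3$ or $g\in\Z$. The negative part assumes nothing about the
dependence of $c_\la$ on $\la$, no symmetry of the individual products, and no
genericity of $q$ and $g$ beyond $g\notin\Z$.

Section~2 recalls the Macdonald polynomials and describes the separated
polynomials. The integral operator is constructed in Section~3. In Section~4 we
define product kernels, state the main theorem and prove its positive part.
Section~5 reduces the negative part to a statement about difference modules,
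which is proved in Section~6. Section~7 lists what remains open. Appendix~A
contains the formulas of $q$-analysis that we use, and Appendix~B a lemma of
commutative algebra.

\section{Macdonald polynomials and separated polynomials}

Throughout, $0<q<1$, $t=q^g$, $g>0$, $n\ge3$ and $m=n-1$. We write
$(a)_k=(a;q)_k$. Put $R=\C[x_1^{\pm1},\dots,x_n^{\pm1}]$. Let $\Lambda\subset R$
be the subring of symmetric elements, and $e_k\in\Lambda$ the elementary
symmetric polynomials. The unit vectors of $\Z^n$ are $\epsilon_i$, and
$\epsilon_I=\sum_{i\in I}\epsilon_i$. For $\la\in\Z^n$ put
$\mu_i(\la)=q^{\la_i}t^{n-i}$, and call $\la$ dominant if
$\la_1\ge\dots\ge\la_n$. (In \cite{KS} the order is reversed and $\ell=t^{-1}$.)

The following facts are in \cite[Ch.~VI]{Mac}. The Hamiltonians
\begin{equation}\label{H}
 (H_kf)(x)=t^{\binom k2}\sum_{|I|=k}\ \prod_{i\in I,\,j\notin I}v(x_i/x_j)\,
 f(q^{\epsilon_I}x),\qquad v(z)=\frac{1-tz}{1-z},
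\end{equation}
commute. Their joint eigenfunctions $P_\la$, with $\la$ dominant, form a basis
of $\Lambda$. The normalized polynomials $p_\la=P_\la/P_\la(\mu(0))$ obey the
Pieri rule
\begin{equation}\label{Pieri}
 e_k\,p_\la=t^{\binom k2}\sum_{|I|=k}\ \prod_{i\in I,\,j\notin I}
 v(\mu_i/\mu_j)\,p_{\la+\epsilon_I},\qquad \mu=\mu(\la),
\end{equation}
in which the coefficient vanishes when $\la+\epsilon_I$ is not dominant.

Define
\begin{equation}\label{Pi}
 \Pi(u)=\prod_{i=1}^n\frac{(tu\mu_i)_\infty}{(u\mu_i)_\infty}
 =\sum_{r\ge0}\pi_r(\mu)u^r,\qquad \omega_r=\frac{(t^n)_r}{(q)_r},
\end{equation}
and introduce the restricted and the separated polynomials
\[
 p_\la^{(k)}(z_1,\dots,z_k)=p_\la(z_1,\dots,z_k,t^{n-k-1},\dots,t,1),\qquad
 s_\la(y)=p_\la^{(1)}(t^{n-1}y).
\]
For $1\le k\le m$ we shall use the parameters
\begin{equation}\label{ab}
 a=(t/x_1,\dots,t/x_{k-1},\,t),\qquad b=(x_1,\dots,x_{k-1},\,t^{n-k}).
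\end{equation}

\begin{prop}\label{pr:restr}
With the parameters \eqref{ab} and the weights $w_\gamma$ of \eqref{w},
\begin{equation}\label{restr}
 \pi_r(\mu(\la))\,p_\la^{(k-1)}(x_1,\dots,x_{k-1})
 =\sum_{|\gamma|=r}w_\gamma(a,b)\,p_\la^{(k)}(q^\gamma b).
\end{equation}
In particular,
\begin{equation}\label{lattice}
 \omega_r\,s_\la(q^r)=\pi_r(\mu(\la)),\qquad r\ge0 .
\end{equation}
\end{prop}
\pf By continuity we may assume $g$ irrational. Put $x_j=t^{n-j}$ for $j\ge k$
in the Noumi--Sano formula \eqref{NS}. For $i>k$ the factor
$(tx_i/x_{i-1})_{\gamma_i}=(1)_{\gamma_i}$ forces $\gamma_i=0$. For $i\le k$
the factors with $j>k$ telescope:
\[
 \prod_{j>k}\frac{(tx_i/x_j)_{\gamma_i}}{(x_i/x_j)_{\gamma_i}}
 =\frac{(tx_i)_{\gamma_i}}{(tx_i/x_k)_{\gamma_i}} .
\]
This gives \eqref{restr}, and \eqref{lattice} is the case $k=1$.\eop

The Laurent polynomial proposed in \cite[Section~5]{KS} is, in our notation,
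\[
 S_\la(y)=y^{\la_n}\frac{(y)_\infty}{(qt^{-n}y)_\infty}
 \sum_{j\ge0}\,y^j\prod_{i=1}^n\frac{(q\mu_n/t\mu_i)_j}{(q\mu_n/\mu_i)_j},
 \qquad\mu=\mu(\la),
\]
understood by continuity when $g$ is rational.

\begin{prop}\label{pr:S}
$s_\la(y)=S_\la(t^ny)/S_\la(t^n)$.
\end{prop}
\pf Let $g$ be irrational. At $\mu=\mu(\la)$ the function $\Pi(u)$ is
$(tu\mu_1)_\infty/(u\mu_n)_\infty$ times a polynomial of degree $\la_1-\la_n$.
Its poles are $u=q^{-j}/\mu_n$, $j\ge0$, and it is $O(|u|^{-ng})$ on the circles
$|u|=q^{-j-1/2}/\mu_n$. So $\pi_r$ is minus the sum of the residues of
$\Pi(u)u^{-r-1}$ at these poles. Since
$\Pi(u)/\Pi(qu)=\prod_iv(u\mu_i)$, we get
\[
 \pi_r=\mathrm{const}\cdot q^{r\la_n}\sum_{j\ge0}(t^nq^r)^j
 \prod_{i=1}^n\frac{(q\mu_n/t\mu_i)_j}{(q\mu_n/\mu_i)_j}
 =\mathrm{const}\cdot\omega_r\,S_\la(t^nq^r),
\]
with constants independent of $r$. Compare with \eqref{lattice} and use
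$s_\la(1)=1$.\eop

\section{Operator $M$}

For $a,b\in(\C^*)^k$ write $\bar a=a_1\cdots a_k$ and $\bar b=b_1\cdots b_k$.
For a symmetric Laurent polynomial $f(z_1,\dots,z_k)$ put
\begin{align}
 I_{a,b,Z}(f)={}&\frac{(q)_\infty^{k-1}(\bar aZ)_\infty(\bar b/Z)_\infty
 \prod_{i,j}(a_ib_j)_\infty}{k!\,(\bar a\bar b)_\infty}\nonumber\\
 &\times\oint f(z)\,
 \frac{\prod_{i\ne j}(z_i/z_j)_\infty}
 {\prod_{i,j}(a_jz_i)_\infty(b_j/z_i)_\infty}
 \prod_{i=1}^{k-1}\frac{dz_i}{2\pi\sqrt{-1}\,z_i}.\label{I}
\end{align}
The integral is over the torus $z_1\cdots z_k=Z$, $|z_i|=|Z|^{1/k}$, on which we
require $|a_jz_i|<1$ and $|b_j/z_i|<1$. For $k=1$ it is just $f(Z)$.

With the parameters \eqref{ab} define
$(M_kf)(x_1,\dots,x_{k-1})=I_{a,b,\,y_k\bar b}(f)$. For $f\in\Lambda$ put
\begin{equation}\label{M}
 Mf=M_1M_2\cdots M_m\,f(x_0z_1,\dots,x_0z_m,x_0).
\end{equation}
In this composition $M_k$ integrates over a torus of radius $\rho_k$, where
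$\rho_k^k=\prod_{j\le k}|t^{n-j}y_j|$. All the conditions on the tori hold in
the domain $1<\rho_1<\dots<\rho_m<t^{-1}$. The kernel of $M$ is the integral of
a product over the variables of $M_2,\dots,M_{m-1}$, of which there are
$\frac12(n-2)(n-3)$.

\begin{theo}\label{th:M}
For all $n\ge3$, $g>0$ and dominant $\la$,
\[
 Mp_\la=x_0^{|\la|}\,s_\la(y_1)\cdots s_\la(y_{n-1}).
\]
Equivalently,
$MP_\la=P_\la(\mu(0))\,S_\la(t^n)^{1-n}\,x_0^{|\la|}\prod_jS_\la(t^ny_j)$.
\end{theo}

For $n=3$ only $M_2$ contains an integration, with
\begin{equation}\label{n3}
 a=(1/ty_1,\,t),\qquad b=(t^2y_1,\,t),\qquad Z=t^3y_1y_2 .
\end{equation}
After the rescaling $y_j\to t^{-3}y_j$ this is the operator of \cite{KS}.

\medskip
\pf For $l\in\Z_{\ge0}^k$ let $f_l(z)=\prod_{i,j}(a_jz_i)_{l_j}$. Suppose that
$a_i/a_j\notin q^\Z$ for $i\ne j$. At the point $z_j=q^{-l'_j}/a_j$ the
polynomial $f_l$ vanishes unless $l\le l'$ componentwise, and it does not vanish
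for $l=l'$. So the $f_l$ are independent. Counting those with $|l|\le d$ shows
that they form a basis of the symmetric polynomials.

Multiplying the integrand by $f_l$ replaces $a$ by $q^la$. Gustafson's integral
(Appendix~A) therefore gives
\begin{equation}\label{mom}
 I_{a,b,Z}(f_l)=f_l(b)\,\frac{(\bar aZ)_{|l|}}{(\bar a\bar b)_{|l|}} .
\end{equation}
Hence $I_{a,b,Z}(f)$ is rational in $a,b$ and a Laurent polynomial in $Z$, and
we continue it as such. We claim that
\begin{equation}\label{sum}
 I_{a,b,\,q^r\bar b}(f)=\frac{(q)_r}{(\bar a\bar b)_r}
 \sum_{|\gamma|=r}w_\gamma(a,b)f(q^\gamma b),\qquad r\ge0 .
\end{equation}
On both sides $z_1\cdots z_k$ acts as the scalar $q^r\bar b$, so it is enough to
take $f=f_l$. We have
$w_\gamma(a,b)f_l(q^\gamma b)=f_l(b)\,w_\gamma(q^la,b)$. By Milne's sum
\eqref{Milne} the right side of \eqref{sum} equals
$f_l(b)(q^{|l|}\bar a\bar b)_r/(\bar a\bar b)_r$, which is \eqref{mom} at
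$Z=q^r\bar b$.

For the parameters \eqref{ab} we have $\bar a\bar b=t^n$. So \eqref{sum} and
Proposition~\ref{pr:restr} give
$M_kp_\la^{(k)}=s_\la(y_k)\,p_\la^{(k-1)}$ for generic $x$ and $y_k=q^r$. Both
sides are Laurent polynomials in $y_k$, so this holds for all $y_k$, and then
for all admissible $x$ by continuity. Apply it for $k=m,\dots,1$.\eop

\section{Product kernels}

Let $\cO=R[x_0^{\pm1},y_1^{\pm1},\dots,y_m^{\pm1}]$. A \emph{monomial} may carry
any non-zero constant factor. Let $U$ be the shift
\[
 U:\ (y_1,y_2)\mapsto(qy_1,q^{-1}y_2).
\]
Denote by $\cS\subset\cO$ the multiplicative set generated by the monomials and
by the binomials $1-z$, where $z$ is a monomial with $Uz\ne z$.

Let $\mathcal F$ be any space of functions of $x_0,y$ which contains the Laurent
polynomials and is stable under multiplication by them and under $U^{\pm1}$. By
a \emph{kernel} we mean a linear map $K:R\to\mathcal F$, to be thought of as
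$K(f)=\int\mathcal K(x_0,y\,|\,x)f(x)\,dx$. The ring $\cO$ and the shift $U$ act
on $K$ as they would on $\mathcal K$. That is, $(x_iK)(f)=K(x_if)$, while $x_0$,
$y_j$ and $U$ act on the values.

\begin{defn}\label{def}
A kernel $K$ is a {\rm product kernel} if
\begin{equation}\label{first}
 A\,U^NK=A'K
\end{equation}
for some $N\ge1$, $A\in\cS$ and $A'\in\cS\cup\{0\}$. An operator on $\Lambda$ is
{\rm of product type} if it is the restriction of a finite sum $\sum_sF_sK_s$,
where $F_s\in\cO$ and the $K_s$ are product kernels.
\end{defn}

Equation \eqref{first} is the first-order equation satisfied by any expression
\[
 \mathcal K=\Psi\cdot\prod_s(z_s;q^{N_s})_\infty^{\pm1},
\]
where the $z_s$ are monomials in all the variables and $\Psi$ is an arbitrary
$U$-invariant function or distribution. Thus $\Psi$ may contain quasiconstants,
any weight in $x$, and the $\delta$-functions of \cite{KS}. Complex powers and
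ratios of theta functions of monomials may be included as well. A
$\delta$-function imposing a monomial constraint that involves $y_1/y_2$ gives
\eqref{first} with $A'=0$.

\begin{theo}\label{th:main}
Let $n\ge3$, $0<q<1$ and $g>0$. Non-zero numbers $c_\la$ for which the operator
$M_c$ of \eqref{Mc} is of product type exist if and only if $n=3$ or $g\in\Z$.
\end{theo}

\noindent{\bf Remark.} Shifting $y$ in an integral may produce residues, so that
the equation of the integrand holds for the integral only up to simpler terms.
Our proof of the negative part allows for this. It assumes only that, for a
common $N$, each $K_s$ satisfies \eqref{first} modulo the $\cO[U^{\pm N}]$-span
of $K_1,\dots,K_{s-1}$.

\medskip
The next two propositions prove the positive part. In both, $\mathcal F$ is the
field of rational functions.

\begin{prop}
For $n=3$ the operator $M$ is of product type.
\end{prop}
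\pf This is the situation of \cite{KS}. Let $K(f)$ be the functional \eqref{I},
with parameters \eqref{n3}, applied to the symmetrization of
$f(x_0z_1,x_0z_2,x_0)$ in $z_1,z_2$. The shift $U$ replaces $(a_1,b_1)$ by
$(a_1/q,qb_1)$. Compare the integrands for small $a,b$ and continue rationally.
The result is
\begin{multline*}
 (1-t^3y_1)\Bigl(1-\frac1{y_2}\Bigr)
 \prod_{i=1}^2\Bigl(1-\frac{x_i}{qtx_0y_1}\Bigr)UK\\
 =\Bigl(1-\frac{t^3y_2}{q}\Bigr)\Bigl(1-\frac1{qy_1}\Bigr)
 \prod_{i=1}^2\Bigl(1-\frac{t^2x_0y_1}{x_i}\Bigr)K ,
\end{multline*}
which has the form \eqref{first}.\eop

\begin{prop}
For $g\in\Z_{>0}$ and any $n$, some $M_c$ is of product type.
\end{prop}
\pf Put $\rho=(n-1,\dots,1,0)$. For an integer $k\ge1$ the lowering shift
operator is a $q$-difference operator with rational coefficients which sends
$P_\la(x;q,q^{k+1})$ to a non-zero multiple of $P_{\la+\rho}(x;q,q^k)$
\cite[\S5.9]{Mac2}; see also \cite{Ch}. Compose $g-1$ of these and multiply by
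the Vandermonde product $\Delta(x)$. We obtain a $q$-difference operator
$\Theta$ with
\[
 \Theta p_\la=d_\la\det(x_i^{l_j}),\qquad l=\la+g\rho,\quad d_\la\ne0 .
\]

Let $\delta(\mu)=\prod_{i\ne j}\prod_{|h|<g}(\mu_i-q^h\mu_j)$, and take
$c_\la=d_\la\Delta(\mu)\delta(\mu)^m$ at $\mu=\mu(\la)=q^l$. This is non-zero
because $l_i-l_{i+1}\ge g$. Now $\Pi(u)=\prod_i1/(u\mu_i)_g$. By partial
fractions, $\delta\,\pi_r$ is a combination of the powers $(q^h\mu_i)^r$,
$0\le h<g$, whose coefficients are Laurent polynomials in $\mu$ independent of
$r$. Multiply $m$ such expansions and $\Delta(\mu)$, use the antisymmetry of the
result in $\mu$, and apply \eqref{lattice} with
$\omega_r=(q^{r+1})_{ng-1}/(q)_{ng-1}$. This gives
\[
 M_c=\prod_j(qy_j)_{ng-1}^{-1}\sum_{\sigma,\gamma}F_{\sigma\gamma}\,
 K_{\sigma\gamma}\big|_\Lambda .
\]
The sum is finite and runs over maps $\sigma:\{1,\dots,m\}\to\{1,\dots,n\}$ and
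vectors $\gamma\in\Z^n$. The $F_{\sigma\gamma}$ are Laurent polynomials in
$x_0,y$, and, with $\Sym$ the average over permutations,
\[
 K_{\sigma\gamma}(f)=(\Theta\Sym f)(z),\qquad
 z_i=q^{\gamma_i}x_0\prod_{\sigma(j)=i}y_j .
\]

If $\sigma(1)=\sigma(2)$, then $UK_{\sigma\gamma}=K_{\sigma\gamma}$. Otherwise
$K_{\sigma\gamma}$ is annihilated by
\[
 \prod_{i=1}^n\ \prod_{|h|\le h_0}(1-q^hx_i/z_{\sigma(1)})\in\cS ,
\]
where $h_0$ bounds the shifts in $\Theta$. This is clear for independent $z_i$,
and being an identity of Laurent polynomials it survives specialization.
Finally, division by $\prod_j(qy_j)_{ng-1}$ preserves the class of product
kernels.\eop

\section{Passage to the spectral variables}

From now on $n\ge4$ and $g\notin\Z$. To deal with all $c_\la$ at once, we regard
the sequence $c_\la$ as a vector in an abstract difference module.

Let $\F=\C(\mu_1,\dots,\mu_n)$, let $T_i$ be the shift $\mu_i\mapsto q\mu_i$, and
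let $\cA=\F[T_1^{\pm1},\dots,T_n^{\pm1}]$ be the ring of $q$-difference
operators. Let $D_k\in\cA$ be the operator \eqref{H} written in the variables
$\mu$. The rule $e_k\mapsto D_k$ makes every $\cA$-module a $\Lambda$-module.
Tensor products of $\cA$-modules are taken over $\F$, with $T_i$ acting
diagonally. For a $\Lambda$-module $E$ put $\widetilde E=\Hom_\Lambda(R,E)$.
This is an $R$-module. Since $R$ is free over $\Lambda$, it is a direct sum of
$n!$ copies of $E$.

Let $V$ be the $\F$-span of the functions $u^kT^\kappa\Pi(u)$, where $k\in\Z$ and
$\kappa\in\Z^n$. It is an $\cA$-module. It is also stable under multiplication by
$u$ and under the operator $y:u\mapsto qu$. Both are invertible on $V$ and
commute with $\cA$. For an $\cA$-module $C$ put
\[
 \cU(C)=C\otimes V^{\otimes m}.
\]
Write $u_j,y_j$ for $u,y$ acting in the $j$-th copy of $V$, and put
$\hat U=u_2/u_1$. Then $\hat U$ has the same commutation relations with the
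$y_j$ as $U$.

\begin{prop}\label{pr:key}
Let $C$ be any $\cA$-module, and let $A\in\cS$ and $A'\in\cS\cup\{0\}$ be free of
$x_0$. Then the equation
\begin{equation}\label{key}
 A\,\hat U^N\varphi=A'\varphi
\end{equation}
has no non-zero solution $\varphi\in\widetilde\cU(C)$.
\end{prop}

We prove this in Section~6. First we derive the main theorem from it.

\medskip
\noindent{\bf Proof of the negative part of Theorem~\ref{th:main}.}
For a vector space $Y$ put
\[
 \Seq(Y)=\F\otimes_{\C[\mu]}\{\text{maps }\Z^n\to Y\},
\]
where $\mu_i$ acts on maps as multiplication by $\mu_i(\la)$, and $T_i$ as
$\la\mapsto\la+\epsilon_i$. This is an $\cA$-module. A map becomes zero in it
exactly when some non-zero polynomial in $\mu(\la)$ vanishes on its support.

Take $C=\Seq(\C[x_0^{\pm1}])$. For this $C$, Proposition~\ref{pr:key} remains
true when $A$ and $A'$ contain $x_0$. Indeed, $\varphi$ involves only countably
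many non-zero Laurent polynomials in $x_0$, and we can give $x_0$ a non-zero value
at which none of them vanishes. The case $A'=0$ shows that $\widetilde\cU(C)$ has
no $\cS$-torsion.

Let $\mathcal G=\Seq(Y)$, where $Y$ is the space of formal series in
$u_1^{\pm1},\dots,u_m^{\pm1}$ over $\C[x_0^{\pm1}]$. Expansion at $u=0$ maps
$\cU(C)$ into $\mathcal G$. This map is injective, because finitely many
$\F$-independent series are already independent on finitely many coefficients.
For a linear map $K:\Lambda\to\C[x_0^{\pm1},y^{\pm1}]$ define
$\iota K\in\mathcal G$ by
\[
 (\iota K)(\la)=\sum_{r\in\Z_{\ge0}^m}(Kp_\la)(x_0,q^{r_1},\dots,q^{r_m})
 \prod_j\omega_{r_j}u_j^{r_j}
\]
for dominant $\la$, and by zero for other $\la$.

The map $\iota$ commutes with $x_0$ and the $y_j$. It commutes with $\Lambda$ by
\eqref{Pieri}, since the discrepancy is supported on the hyperplanes
$\la_i-\la_{i+1}=-1$. The recurrence
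$(1-q^{r+1})\omega_{r+1}=(1-t^nq^r)\omega_r$ holds for all $r\in\Z$ if
$\omega_r=0$ for $r<0$. It gives
\[
 (1-qy_1)(1-t^ny_2/q)\,\hat U\,\iota K=(1-t^ny_1)(1-y_2)\,\iota(UK).
\]
Apply $\Hom_\Lambda(R,\cdot)$ and localize at $\cS$. We get an
$\cS^{-1}\cO$-linear map, still called $\iota$, from the localized space of
kernels with Laurent polynomial values to $\cS^{-1}\widetilde{\mathcal G}$. It
turns $U$ into $\hat U$ times a ratio of elements of $\cS$.

Let $\cM$ be the $\cS^{-1}\cO[U^{\pm N}]$-module generated by the kernel
$M_c\circ\Sym$. By \eqref{lattice},
\[
 (\iota M_c)(\la)=c_\la\,x_0^{|\la|}\,\Pi(u_1)\cdots\Pi(u_m)
\]
for dominant $\la$. So $\iota M_c$ lies in $\cU(C)$. It is not zero, because the
points $\mu(\la)$ with $\la$ dominant are Zariski dense. Hence
$0\ne\iota\cM\subset\cS^{-1}\widetilde\cU(C)$.

Suppose that $M_c$ is of product type. Permutations of $x_1,\dots,x_n$ preserve
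the class of product kernels, so $M_c\circ\Sym$ is an $\cO$-combination of
product kernels $K_1,K_2,\dots$ By iterating \eqref{first} we may assume that
they have a common $N$. In the localized space of kernels put
$\cM_s=\sum_{i\le s}\cS^{-1}\cO\,K_i$. These modules are stable under
$U^{\pm N}$, also under the weaker assumption of the Remark, and the last one
contains $\cM$. If $A'=0$ for $K_s$, then $\cM_s=\cM_{s-1}$.

Let $s$ be minimal with $\iota(\cM\cap\cM_s)\ne0$. The ideal
$\{F\in\cO:FK_s\in\cM+\cM_{s-1}\}$ is stable under $U^{\pm N}$, so it is spanned
by eigenvectors of $U^N$. Hence there are an eigenvector $F$ and an element
$K\in\cM$ with $K\equiv FK_s$ modulo $\cM_{s-1}$ and $\iota K\ne0$. This $K$
satisfies an equation \eqref{first} modulo $\cM\cap\cM_{s-1}$, which $\iota$
annihilates. Clearing denominators in $\iota K$, we obtain a non-zero solution of
an equation \eqref{key}. This is a contradiction.\eop

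\section{Absence of first-order equations}

Here we prove Proposition~\ref{pr:key}. The plan is to let $y_1,y_2\to0$, which
splits off two of the particles. Equation \eqref{key} then forces a first-order
equation in the ratio of their spectral variables. The presence of the third
variable $y_3$ makes such an equation impossible.

Assume that $\varphi\ne0$ solves \eqref{key}. Expand $\varphi$ using a
$\Lambda$-basis of $R$ and an $\F$-basis of $V^{\otimes m}$. Its finitely many
coefficients generate a submodule of $C$, which has a simple quotient. The image
of $\varphi$ is still non-zero. So we may assume that \emph{$C$ is a simple
$\cA$-module}.

\subsection*{Residues}

Put $\Gamma_i=\prod_{j\ne i}(t\mu_j/\mu_i)_\infty/(\mu_j/\mu_i)_\infty$, so that
$\F\Gamma_i$ is an $\cA$-module. For $\Phi\in V$ define
\[
 \res_i\Phi=\sum_{k\in\Z}y^k\lim_{u\to q^{-k}/\mu_i}(1-q^k\mu_iu)\Phi(u)
 \ \in\ \F((y))\,\Gamma_i .
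\]

\begin{lemma}\label{le:res}
The map $\res_i$ is $\F$-linear and injective. It turns the operator $y$ into
multiplication by $y$, and $u^{-1}$ into $\mu_i$ times the shift $y\mapsto qy$.
It turns $T_i$ into $yT_i$, and commutes with $T_j$ for $j\ne i$.
\end{lemma}
\pf All poles involved are simple, and the rules follow from the definition.
Since $g\notin\Z$, the function $\Pi$ does have a pole at $q^{-k}/\mu_i$ for every
$k\ge0$. A non-zero $\Phi$ is $\Pi$ times a non-zero rational function of $u$, so
it has a pole there for all large $k$.\eop

\subsection*{Splitting off two particles}

Let $J=\{3,\dots,n\}$, $\nu=\mu_1/\mu_2$ and
$W_0=C\otimes\F\Gamma_1\Gamma_2\otimes V^{\otimes(m-2)}$, where the last factor
carries $u_3,\dots,u_m$. Apply $\res_1$ in $u_1$ and $\res_2$ in $u_2$. This
embeds $\cU(C)$ in the space $\cE$ of series $\sum_{d\ge d_0}\psi_d$, where
$\psi_d\in W_0[y_1^{\pm1},y_2^{\pm1}]$ is homogeneous of degree $d$. On $\cE$ we
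have $\hat U=\nu U$, and $e_k$ acts as $D_k$ with $T_1,T_2$ replaced by
$y_1T_1,y_2T_2$.

For $k\le n-2$ the term of degree zero of $e_k$ is the part $D_k''$ of $D_k$ in
which $I\subset J$. The operator $D''_{n-2}$ is a single term, hence invertible.
The operators $e_{n-1}$ and $e_n$ start in degrees $1$ and $2$. Apply
Lemma~\ref{le:split} of Appendix~B to the closed subalgebra of $\cA[[y_1,y_2]]$
generated by the $e_k$ and $e_{n-2}^{-1}$. It factors $\prod_i(z-x_i)$ as
$\chi'\chi''$ with $\chi'$ quadratic.

The lowest terms of the coefficients of $\chi''$ are, up to sign, the $D_k''$.
For $\chi'$ we divide the lowest terms of $e_{n-1}$ and $e_n$ by $D''_{n-2}$ and
find
\begin{equation}\label{quad}
 z^2-\bigl(v(\nu)X_1y_1+v(1/\nu)X_2y_2\bigr)z+tX_1X_2\,y_1y_2 ,
\end{equation}
where
\[
 X_i=t^{n-2}\prod_{j\in J}v(\mu_j/q\mu_i)^{-1}\,T_i,\qquad i=1,2 .
\]
Lowest terms of commuting operators commute. So the $D_k''$ commute with each
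other and with $X_1,X_2$. They also commute with $\nu$.

Let $R''=\C[x_3^{\pm1},\dots,x_n^{\pm1}]$. Let its symmetric subring $\Lambda''$
act on $W_0$ through the $D_k''$, and put $W=\Hom_{\Lambda''}(R'',W_0)$. Write
$X=X_1$ and $\tau=X_1X_2$. Let $B$ be the ring of Laurent polynomials in
$x_3,\dots,x_n$, $y_3,\dots,y_m$ and $\tau$, and let $G$ be its group of
monomials. Then $W$ is a module over the ring
\[
 \cD=(B\otimes_\C\C(\nu))[X^{\pm1}],\qquad X\nu=q\nu X,
\]
in which $B$ is central.

The next lemma is the only place where $n\ge4$ is needed.

\begin{lemma}\label{le:ord}
For $l\ge1$, $\gamma\in G$ and $\varrho\in\C(\nu)^*$, the operator
$X^l-\gamma\varrho(\nu)$ is injective on $W$.
\end{lemma}
\pf Since $m\ge3$, the variable $u_3$ is present. For $i=1,2$ let $\ord_i\psi$ be
the order in $y_3$ of the series obtained from $\psi\in W_0$ by applying $\res_i$
in $u_3$. Extend $\ord_i$ to $W$ by taking the minimum over a $\Lambda''$-basis of
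$R''$. It is finite for $\psi\ne0$.

The ring $\Lambda''$ acts through $\F$ and the $T_j$ with $j\in J$, so it does not
lower $\ord_i$. The elements $x_j^{\pm1}$, $j\in J$, act by matrices over
$\Lambda''$, so they preserve $\ord_i$. So do $y_4,\dots,y_m$ and $\varrho(\nu)$.
Each of $y_3$ and $\tau$ raises both orders by one. Thus $\gamma\varrho(\nu)$
preserves $\ord_1-\ord_2$, whereas $X^l$ raises it by $l$.\eop

The same construction can be made with any pair $(\mu_i,\mu_j)$ in place of
$(\mu_1,\mu_2)$. We use this freedom to exclude torsion.

\begin{lemma}\label{le:pair}
After a permutation of $\mu_1,\dots,\mu_n$, all the operators $\nu^N-\gamma$ with
$\gamma\in G$ are injective on $W$.
\end{lemma}
\pf For $\varrho\in\F^*$ let $\deg\varrho\in\Z^n$ be the exponent of its
lexicographically leading monomial. The factors $v(q^h\mu_i/\mu_j)$ and the ratios
$T^\alpha\Gamma_i/\Gamma_i$ have degree zero.

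Suppose that $\nu^N-\gamma$ has a kernel on $W$. Then the product of the
operators $\nu^N-w\gamma$, over all permutations $w$ of $x_3,\dots,x_n$, has a
kernel on $W_0$. Apply $\res_k$ in $u_k$ for $3\le k\le m$. Give $x_k$ and $y_k$
the weight $\eta_k$, where $\eta_3>\dots>\eta_m>0$ are rationally independent, and
put $\eta_n=0$, $y_n=1$. The term of lowest weight in $D_k''$ is the one with
$I=\{n-k+1,\dots,n\}$. Write it as $\zeta_{n-k+1}\cdots\zeta_n$. The $\zeta_k$
commute, and $\zeta_k$ is $y_kT_k$ times a function of degree zero.

The lowest term of a symmetric Laurent polynomial in $x_3,\dots,x_n$ is obtained
by taking its part of lowest weight and substituting $\zeta_k$ for $x_k$. In our
product each factor thus contributes either an invertible monomial or the operator
$\nu^N-(w\gamma)(\zeta)$. The latter occurs only when $w\gamma$ has weight zero,
and is then free of the $y_k$. One of these operators must have a kernel. So there
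is a non-zero $\psi\in C$ with
\[
 T^\alpha\psi=\varrho\,\psi,\qquad \alpha_1=\alpha_2,\qquad
 \deg\varrho=N(\epsilon_1-\epsilon_2).
\]
As $C$ is simple, it is spanned over $\F$ by the shifts of $\psi$. Hence it is a
direct sum of $T^\alpha$-stable lines whose multipliers have this same degree.

If the lemma fails, we get such a vector $\alpha^{ij}$ for every pair $i\ne j$,
with $\alpha^{ij}_i=\alpha^{ij}_j$ and multipliers of degree
$N(\epsilon_i-\epsilon_j)$. Let $\mathcal L\subset\Z^n$ be the lattice which these
vectors generate. The operators $T^{\alpha^{ij}}$ commute and are locally finite
over $\F$. So some finite-dimensional $\F$-subspace $E\ne0$ of $C$ is stable under
all $T^\alpha$, $\alpha\in\mathcal L$. The determinants $\delta_\alpha$ of the
$T^\alpha$ in a fixed basis of $E$ satisfy
\[
 \delta_{\alpha+\beta}=\delta_\alpha\,T^\alpha(\delta_\beta)
 =\delta_\beta\,T^\beta(\delta_\alpha).
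\]
Therefore $\theta(\alpha)=\deg\delta_\alpha/(N\dim E)$ is additive, and
$\theta(\alpha^{ij})=\epsilon_i-\epsilon_j$. Comparing leading coefficients gives
$\alpha\cdot\theta(\beta)=\beta\cdot\theta(\alpha)$.

So $\langle\theta(\alpha),\theta(\beta)\rangle=\alpha\cdot\theta(\beta)$ is a
well-defined symmetric bilinear form on the root lattice $\theta(\mathcal L)$.
Every root $\epsilon_i-\epsilon_j$ is isotropic for it. By polarization on the
basis $\epsilon_i-\epsilon_n$, the form is zero. Then all $\alpha\in\mathcal L$
are multiples of $(1,\dots,1)$, and $\theta(\mathcal L)$ has rank at most one. But
its rank is $n-1$.\eop

The $D_k$ and $\Pi$ are symmetric in $\mu$, so we may assume that the conclusion
of Lemma~\ref{le:pair} holds.

\subsection*{The two ends $y_2\ll y_1$ and $y_1\ll y_2$}

Put $\xi_+=v(\nu)X$ and $\xi_-=tX\,v(1/\nu)^{-1}$. Then
\begin{equation}\label{h}
 \xi_+=h(\nu)\,\xi_-,\qquad
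 h(\nu)=\frac{(1-t\nu)(1-q\nu/t)}{(1-\nu)(1-q\nu)} .
\end{equation}
Call an operator \emph{hypergeometric in $\xi$} if it has the form
\begin{equation}\label{L}
 L=\nu^NP(\xi)-P'(\xi).
\end{equation}
Here $P$ and $P'$ are not both zero, and each is either zero or a product
$\gamma\,\xi^k\prod_i(1-\gamma_i\xi^{k_i})$ with $\gamma,\gamma_i\in G$ and
$k_i\ne0$.

\begin{lemma}\label{le:chain}
There is a non-zero finitely generated $\cD$-submodule $W_1\subset W$ with the
following properties. Its annihilator $\mathfrak p$ in $B$ is prime. For each
sign, $W_1$ has a finite chain of submodules in which every quotient is generated
by one element, annihilated by an operator hypergeometric in $\xi_\pm$.
\end{lemma}
\pf By Lemma~\ref{le:split}, $\widetilde\cE$ is the direct sum of the modules
$\Hom_{\Lambda_I}(R,\cE)$ with $|I|=2$, and the summands are stable under $R$, the
$y_j$ and $\hat U$. Replace $\varphi$ by a non-zero component, and renumber the
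$x_i$ so that $I=\{1,2\}$.

Give $x_1,x_2,y_1,y_2$ degree one and the other variables degree zero. A
homogeneous element of $\Lambda_I$ acts by a series starting in its own degree or
higher, and $R$ has a finite homogeneous $\Lambda_I$-basis. So there is a largest
$d$ such that $\varphi(f)$ starts in degree at least $d+\deg f$ for all
homogeneous $f\in R$. Let $\varphi^0(f)$ be the term of exactly that degree. Then
$\varphi^0$ is a non-zero element of
$\Hom_{\Lambda'}(R',W[y_1^{\pm1},y_2^{\pm1}])$. Here
$R'=\C[x_1^{\pm1},x_2^{\pm1}]$, and its symmetric subring $\Lambda'$ acts through
\eqref{quad}.

The lowest term of \eqref{key} is
\begin{equation}\label{low}
 A_0\,\nu^NU^N\varphi^0=A_0'\,\varphi^0 ,
\end{equation}
where $A_0,A_0'$ are the lowest homogeneous parts of $A,A'$. If their degrees
differ, the one of higher degree is replaced by zero. A non-zero $A_0$ or $A_0'$
is a monomial times a product of binomials
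\begin{equation}\label{bin}
 1-\gamma\,x_1^{\alpha_1}x_2^{\alpha_2}y_1^{\beta_1}y_2^{\beta_2},\qquad
 \gamma\in G,\quad\alpha_1+\alpha_2+\beta_1+\beta_2=0,\quad\beta_1\ne\beta_2 .
\end{equation}
The ring $B$ is noetherian and commutes with the operators in \eqref{low}. So we
may multiply $\varphi^0$ by an element of $B$ and assume that its annihilator in
$B$ is prime. Let $W_1$ be the $\cD$-module generated by the coefficients of
$\varphi^0(1)$ and $\varphi^0(x_1)$.

Now expand in $\varepsilon=y_2/y_1$ for the sign $+$, and in
$\varepsilon=y_1/y_2$ for the sign $-$. By Lemma~\ref{le:split} the polynomial
\eqref{quad} has the roots
\[
 z_1=y_1\bigl(\xi_\pm+O(\varepsilon)\bigr),\qquad
 z_2=y_2\bigl(t\tau\xi_\pm^{-1}+O(\varepsilon)\bigr),
\]
with coefficients in $\cD$. Accordingly $\varphi^0$ splits into two components, on
which $(x_1,x_2)$ acts as $(z_1,z_2)$ and as $(z_2,z_1)$. Each component is a
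series $y_1^d\sum_{j\ge j_0}\psi_j\varepsilon^j$. The splitting has coefficients
in $\cD$, so the $\psi_j$ of the two components together generate $W_1$. Finitely
many of them suffice.

On the first component the monomial in \eqref{bin} starts with
$\gamma'\xi_\pm^{\alpha_1-\alpha_2}(y_1/y_2)^{\alpha_1+\beta_1}$, where
$\gamma'\in G$. If $\alpha_1+\beta_1\ne0$, the lowest coefficient of \eqref{bin}
is a monomial. Otherwise it is $1-\gamma'\xi_\pm^{\beta_2-\beta_1}$, with non-zero
exponent. The second component is similar. Since $U$ multiplies
$y_1^d\varepsilon^j$ by a power of $q$, equation \eqref{low} says that
\[
 L_j\psi_j\in\sum_{i<j}\cD\psi_i
\]
with $L_j$ hypergeometric in $\xi_\pm$. This gives the chain.\eop

\subsection*{Comparison of the two ends}

We now count zeros and poles along $q$-orbits. This device is familiar from the
search for hypergeometric solutions of linear recurrences \cite{vH}.

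\begin{lemma}\label{le:rank}
Some operator $X^l-\gamma\varrho(\nu)$ as in Lemma~\ref{le:ord} has a non-zero
kernel on $W_1$.
\end{lemma}
\pf Let $\K$ be an algebraic closure of the field of fractions of
$B/\mathfrak p$. It is flat over $B/\mathfrak p$, and $W_2=\K\otimes_BW_1$ is not
zero. We use the letter $G$ also for the image of $G$ in $\K^*$. Let $\hat G$ be
the group of elements of $\K^*$ having a positive power in $G$.

A non-zero $P$ or $P'$ in \eqref{L} has its extreme coefficients in $G$ and its
non-zero roots in $\hat G$. After multiplication by a power of $\xi$, write
$L=\sum_{k=0}^d\ell_k(\nu)\xi^k$ with $\ell_0\ell_d\ne0$. Then, up to a factor in
$\K^*$,
\begin{equation}\label{ell}
 \text{each of $\ell_0$, $\ell_d$ is $1$, $\nu^N$ or $\nu^N-\gamma$ with
 $\gamma\in G$.}
\end{equation}

\emph{Step 1: $W_2$ has no $\K[\nu]$-torsion.} Let $\mathcal R$ be the
localization of $\K[\nu]$ at the non-zero elements of $\C[\nu]$ and at all
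$\nu^N-\gamma$, $\gamma\in G$. By Lemma~\ref{le:pair} and flatness, $W_2$ embeds
in $\mathcal R\otimes_{\K[\nu]}W_2$. By Lemma~\ref{le:chain} and \eqref{ell}, the
latter is a finitely generated $\mathcal R$-module. Its torsion submodule is stable
under $X^{\pm1}$. The annihilator of this submodule is therefore a non-zero ideal
invariant under $\nu\mapsto q\nu$, which must be the unit ideal. So $W_2$ embeds
in the finite-dimensional space $\K(\nu)\otimes_{\K[\nu]}W_2$.

Let $E$ be a simple submodule of this space over the ring
$\bar\cD=\K(\nu)[X^{\pm1}]$, and let $r$ be its dimension. By
Lemma~\ref{le:chain}, for each sign $E$ is a composition factor of
$\bar\cD/\bar\cD L_\pm$, with $L_\pm$ hypergeometric in $\xi_\pm$.

\emph{Step 2: $r=1$.} In the basis $1,\xi,\dots,\xi^{d-1}$ of
$\bar\cD/\bar\cD L$, the operator $\xi$ has a companion matrix $\Xi$. All minors
of $\Xi$ lie in $\ell_d^{-1}\K[\nu]$, and all minors of $\Xi^{-1}$ lie in
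$\ell_0^{-1}\K[\nu]$. This is preserved by a change of basis in $GL_d(\K[\nu])$,
and such a change adapts the basis to a composition series.

Hence, in a suitable basis of $E$ for each sign, the determinant $\delta_\pm$ of
$\xi_\pm$ on $E$ has the following property. Its zeros in $\K^*$ are simple and
are roots of $\ell_0$. Its poles in $\K^*$ are simple and are roots of $\ell_d$.

For $z\in\K^*$ let $o_z(\delta)$ be the sum of the orders of $\delta$ at the
points of the orbit $q^\Z z$. The roots of $\nu^N-\gamma$ lie in distinct orbits,
so $|o_z(\delta_\pm)|\le1$. A change of basis multiplies a determinant by a factor
$F(q\nu)/F(\nu)$, which does not affect $o_z$. So \eqref{h} gives
\begin{equation}\label{count}
 o_z(\delta_+)-o_z(\delta_-)=r\,o_z(h).
\end{equation}
Since $g\notin\Z$, we have $o_1(h)=-2$. Therefore $r=1$, $\delta_+$ has a pole in
$q^\Z$, and $\delta_-$ has a zero in $q^\Z$.

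\emph{Step 3: the multiplier.} Since $o_{1/t}(h)\ge1$, formula \eqref{count} shows
that $\delta_+$ has a zero or $\delta_-$ has a pole in $q^\Z/t$. So for one of the
signs, which we now drop, $\delta$ has both a zero and a pole in $\C^*$. By
\eqref{ell}, all roots of $\ell_0$ and $\ell_d$ then lie in $\C$. Thus
\[
 \delta=\kappa\,\varrho_0(\nu),\qquad\kappa\in\K^*,\quad\varrho_0\in\C(\nu),
 \quad\varrho_0=\nu^k(1+O(\nu))
\]
for some $k\in\Z$.

We claim that $\kappa\in\hat G$. The ring $\bar\cD$ is a principal ideal domain.
So the composition factor $E$ corresponds to a factorization
$L=L'(\xi-\delta')L''$, where $\delta'=\delta\,F(q\nu)/F(\nu)$ for some
$F\in\K(\nu)^*$. Expand at $\nu=0$, and give $\nu$ the weight $1$ and $\xi$ the
weight $k$. Terms of lowest weight multiply. Hence the lowest term of $L$ is a
power of $\nu$ times a Laurent polynomial $Q$ in $\nu^{-k}\xi$ which has a root in
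$q^\Z\kappa$.

If $k=0$, then $Q$ is $P$ or $-P'$. If $k\ne0$, then $Q$ comes from one extreme
term of $P$ and one of $P'$, so it is a binomial with coefficients in $G$. In both
cases the non-zero roots of $Q$ lie in $\hat G$. This proves the claim.

\emph{Step 4: return to $W_1$.} We have found a non-zero $\psi\in E$ with
$X\psi=\kappa\varrho_1(\nu)\psi$, where $\varrho_1\in\C(\nu)^*$. Choose
$F\in\K[\nu]$ with $F(0)\ne0$ and $F(\nu)\psi\in W_2$. Applying $X^j$ gives
$F(q^j\nu)\psi\in W_2$. For large $j$ the polynomials $F(\nu)$ and $F(q^j\nu)$ are
coprime, so $\psi\in W_2$.

Take $l\ge1$ such that $\kappa^l$ is the image of some $\gamma\in G$. Then
$X^l\psi=\gamma\varrho(\nu)\psi$ with $\varrho\in\C(\nu)^*$. The $B$-linear
operator $X^l-\gamma\varrho(\nu)$ thus has a kernel on $W_2$. By flatness it has
one on $W_1$.\eop

Lemmas~\ref{le:ord} and~\ref{le:rank} contradict each other. This proves
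Proposition~\ref{pr:key} and completes the proof of Theorem~\ref{th:main}.

\section{Discussion}

The factorization theorem of \cite{KS} holds for any number of particles. The
product form of its kernel does not extend: for non-integer coupling it is lost at
$n=4$, and no normalization restores it. For $n=4$ and $g\notin\Z$ the kernel of
\eqref{M} is a one-fold integral of a product, so the number of auxiliary
integrations is the least possible.

The proof shows where $n=3$ differs. There the module $E$ of
Lemma~\ref{le:rank} really exists. It is spanned by $\Gamma_1\Gamma_2$, on which
$\xi_+$ has the multiplier $t^2(1-q\nu/t)/(1-q\nu)$. It is the third separated
variable that excludes it.

Some questions are not settled here. For $n\ge5$ and $g\notin\Z$ we do not know
whether $\frac12(n-2)(n-3)$ is the least number of auxiliary integrations. For
integer $g$ and $n\ge4$ we have found a finite sum of product kernels, and we do
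not know whether one term can suffice. Finally, Theorem~\ref{th:main} concerns the
class of Definition~\ref{def}. It does not exclude kernels involving other special
functions, or separations with other separated functions.

\appendix
\section{Formulas from $q$-analysis}

We use $(a)_\infty=\prod_{j\ge0}(1-aq^j)$ and $(a)_k=(a)_\infty/(aq^k)_\infty$.
For $a,b\in(\C^*)^k$ and $\gamma\in\Z_{\ge0}^k$ put
\begin{equation}\label{w}
 w_\gamma(a,b)=\prod_{i<j}\frac{q^{\gamma_i}b_i-q^{\gamma_j}b_j}{b_i-b_j}
 \prod_{i,j=1}^k\frac{(a_jb_i)_{\gamma_i}}{(qb_i/b_j)_{\gamma_i}} .
\end{equation}

\emph{Milne's sum} \cite{Mil}:
\begin{equation}\label{Milne}
 \sum_{|\gamma|=r}w_\gamma(a,b)=\frac{(\bar a\bar b)_r}{(q)_r}.
\end{equation}

\emph{The Noumi--Sano formula} \cite[Section~5]{NS}: with $k=n$ and
$t/x=(t/x_1,\dots,t/x_n)$,
\begin{equation}\label{NS}
 \sum_{|\gamma|=r}w_\gamma(t/x,x)\,P_\la(q^\gamma x)=\pi_r(\mu(\la))\,P_\la(x).
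\end{equation}
It is stated there for partitions. It extends to all dominant $\la$ on
multiplying by powers of $x_1\cdots x_n$.

\emph{Gustafson's $SU(k)$ integral} \cite{Gus}: under the conditions stated after
\eqref{I}, one has $I_{a,b,Z}(1)=1$. The case of general $Z$ follows from $Z=1$ by
rescaling $z$. For $k=2$ this is the Askey--Wilson integral.

\section{A splitting lemma}

For $I\subset\{1,\dots,n\}$ let $\Lambda_I\subset R$ be the ring of Laurent
polynomials symmetric separately in the $x_i$ with $i\in I$ and in those with
$i\notin I$. The following standard fact is used in Section~6 for $n$ variables
with $k=2$, and for two variables with $k=1$.

\begin{lemma}\label{le:split}
Let $\cQ$ be a commutative $\C$-algebra, complete for a multiplicative filtration
by ideals $\cQ\supset\cQ_1\supset\cQ_2\supset\cdots$. Let
$\chi=\sum_j(-1)^je_jz^{n-j}\in\cQ[z]$ be monic, with $e_{n-k}$ invertible and
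$e_j\in\cQ_1$ for $j>n-k$. Then $\chi=\chi'\chi''$ with monic comaximal factors and
$\chi'\equiv z^k$ modulo $\cQ_1$. If $\cE$ is a $\cQ$-module on which $e_n$ is
invertible, then
\[
 \Hom_\Lambda(R,\cE)=\bigoplus_{|I|=k}\Hom_{\Lambda_I}(R,\cE).
\]
Here $\Lambda_I$ acts through $\prod_{i\in I}(z-x_i)\mapsto\chi'$ and
$\prod_{i\notin I}(z-x_i)\mapsto\chi''$, and the projections are polynomials in
$x$ over $\cQ$.
\end{lemma}
\pf The factorization is Hensel's lemma. Write $1=f'\chi'+f''\chi''$ in $\cQ[z]$.
In the ring $\cQ[e_n^{-1}]\otimes_\Lambda R$ the elements
$E_i=(f''\chi'')(x_i)$ are idempotents. The products
$E_I=\prod_{i\in I}E_i\prod_{i\notin I}(1-E_i)$ are orthogonal idempotents with
sum $1$.

On the factor cut out by $E_I$, the polynomial $\prod_{i\in I}(z-x_i)$ is comaximal
with $\chi''$, and $\prod_{i\notin I}(z-x_i)$ is comaximal with $\chi'$. Their
product is $\chi'\chi''$, so they equal $\chi'$ and $\chi''$ respectively. Hence
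this factor is zero unless $|I|=k$, and then it is
$\cQ[e_n^{-1}]\otimes_{\Lambda_I}R$.\eop

\begin{thebibliography}{99}

\bibitem{BDKK} N.~Belousov, S.~Derkachov, S.~Kharchev and S.~Khoroshkin,
\emph{Baxter operators in Ruijsenaars hyperbolic system I. Commutativity of
$Q$-operators}, arXiv:2303.06383.

\bibitem{Ch} O.~Chalykh, \emph{Macdonald polynomials and algebraic
integrability}, arXiv:math/0212313.

\bibitem{GLO} A.~Gerasimov, D.~Lebedev and S.~Oblezin, \emph{Baxter operator
formalism for Macdonald polynomials}, arXiv:1204.0926.

\bibitem{Gus} R.~A.~Gustafson, \emph{Some $q$-beta and Mellin--Barnes integrals on
compact Lie groups and Lie algebras}, Trans. Amer. Math. Soc. {\bf341} (1994),
69--119.

\bibitem{vH} M.~van Hoeij, \emph{Finite singularities and hypergeometric solutions
of linear recurrence equations}, J. Pure Appl. Algebra {\bf139} (1999), 109--131.

\bibitem{KMS} V.~B.~Kuznetsov, V.~V.~Mangazeev and E.~K.~Sklyanin,
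\emph{$Q$-operator and factorised separation chain for Jack polynomials},
arXiv:math/0306242.

\bibitem{KNS} V.~B.~Kuznetsov, F.~W.~Nijhoff and E.~K.~Sklyanin, \emph{Separation
of variables for the Ruijsenaars system}, arXiv:solv-int/9701004.

\bibitem{KS} V.~B.~Kuznetsov and E.~K.~Sklyanin, \emph{Separation of variables for
$A_2$ Ruijsenaars model and new integral representation for $A_2$ Macdonald
polynomials}, arXiv:q-alg/9602023.

\bibitem{KS2} V.~B.~Kuznetsov and E.~K.~Sklyanin, \emph{Factorisation of Macdonald
polynomials}, arXiv:q-alg/9703013.

\bibitem{KS3} V.~B.~Kuznetsov and E.~K.~Sklyanin, \emph{Few remarks on B\"acklund
transformations for many-body systems}, arXiv:solv-int/9711010.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{Mac2} I.~G.~Macdonald, \emph{Affine Hecke Algebras and Orthogonal
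Polynomials}, Cambridge University Press, 2003.

\bibitem{Man} V.~V.~Mangazeev, \emph{Separation of variables for the $A_3$
elliptic Calogero--Moser system}, arXiv:nlin/0105005.

\bibitem{Mil} S.~C.~Milne, \emph{An elementary proof of the Macdonald identities
for $A_l^{(1)}$}, Adv. Math. {\bf57} (1985), 34--70.

\bibitem{NS} M.~Noumi and A.~Sano, \emph{An infinite family of higher-order
difference operators that commute with Ruijsenaars operators of type $A$},
arXiv:2012.03135.

\bibitem{RR} E.~Rains and H.~Rosengren, \emph{$Q$-operators for the Ruijsenaars
model}, arXiv:2503.18057.

\bibitem{Ru} S.~N.~M.~Ruijsenaars, \emph{Complete integrability of relativistic
Calogero--Moser systems and elliptic function identities}, Comm. Math. Phys.
{\bf110} (1987), 191--213.

\bibitem{Skl} E.~K.~Sklyanin, \emph{Separation of variables. New trends}, Progr.
Theoret. Phys. Suppl. {\bf118} (1995), 35--60.

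\end{thebibliography}
\end{document}
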